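\documentclass[aps,10pt,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,dsfont,hyperref}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\id}{\mathds{1}}
\newcommand{\vg}{{\bm g}}
\newcommand{\vP}{{\bm P}}
\newcommand{\vb}{{\bm b}}
\newcommand{\eps}{\epsilon}
\newcommand{\Hel}{\mathcal{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{ShadowSieve: Learning Gapped Quantum Phases\\ from Randomized Measurements at the Shot-Noise Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce ShadowSieve, a conditional generative model for classical shadows of ground states whose accuracy can be proved. The Hamiltonian may be unknown, live in any fixed dimension, and depend on extensively many parameters. When the dependence is affine, $\poly(1/\gamma,\ln(1/\eps))/\eps$ single-shot randomized Pauli measurements suffice to predict a few-body property with mean squared error $\eps$ across a region of gap $\gamma$, at any system size. Previous guarantees were quasi-polynomial in $1/\eps$ and exponential in $1/\gamma$. For arbitrary smooth dependence on $m$ parameters per site, the rate becomes $\eps^{-1-m/2}$. We prove that both rates are optimal in $\eps$ up to logarithms. The underlying fact is that the local properties of an affine gapped family can be specified, for all parameter values at once, by a number of bits polylogarithmic in $1/\eps$.
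\end{abstract}
\maketitle

\textit{Introduction.} --- Ground states of interacting quantum systems are hard to compute on classical machines and costly to prepare on quantum ones. A natural compromise is to measure the ground state for some values of the Hamiltonian parameters and let a classical model predict the rest. The value of this strategy depends on how many measurements the model needs.

Generative models are attractive here because one trained model serves many observables \cite{Carrasquilla,Wang}. The ShadowGPT model of Yao and You \cite{Yao} is a transformer that learns the distribution of classical shadows \cite{HKP} conditioned on the Hamiltonian parameters. It reproduces energies, correlations and R\'enyi entropies of ten-qubit chains with one or two parameters. This evidence is numerical, and it does not determine how the training set must grow with the system size, the number of parameters or the precision.

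Rigorous bounds exist for the related task of predicting expectation values. Consider a gapped family on $N$ qubits with $O(N)$ parameters, and let $\eps$ be the mean squared error. Huang \textit{et al.} \cite{Huang} showed that $N^{O(1/\eps)}$ samples suffice. For a known lattice, Lewis \textit{et al.} \cite{Lewis} reduced this to $2^{\mathrm{polylog}(1/\eps)}\ln N$, and Onorati \textit{et al.} \cite{Onorati} obtained the same scaling for thermal and dissipative phases. Wanner \textit{et al.} \cite{Wanner} removed the factor $\ln N$. To our knowledge, a bound that is polynomial in $1/\eps$ and at most logarithmic in $N$ has been available only when the total number of parameters is constant \cite{Che,Wanner}. The bound of Ref.~\cite{Lewis} is also exponential in the inverse gap $1/\gamma$, and its authors ask whether this is unavoidable.

This work removes both superpolynomial costs from the sample complexity, and does so for the generative task of Ref.~\cite{Yao}. If the Hamiltonian is affine in its parameters, our model learns the shadows of any $r$ qubits, with failure probability $\delta$, from
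\begin{equation}\label{eq:headline}
T=\frac{\poly\big(r,1/\gamma,\ln(1/\eps)\big)+6\ln(2/\delta)}{\eps}
\end{equation}
single shots. At fixed $r$ and $\gamma$ this is, up to logarithms, the cost of estimating one expectation value in one state. We also find the optimal rate for general smooth dependence. In the setting of Ref.~\cite{Lewis} itself, we obtain polynomial sample complexity while keeping a quasi-polynomial running time.

Our construction joins two known ideas. First, a gapped ground state is an eigenvector of every suitably time-averaged observable \cite{Hastings06,Kitaev}, and quasi-adiabatic continuation \cite{HastingsWen,Osborne,BMNS} relates ground states at different parameters. Such tools have recently been used in quantum algorithms that read out ground states gently and map phase diagrams, given the Hamiltonian or access to its dynamics \cite{ChenKing,Wada,Liu}. Second, Aaronson's postselection argument \cite{Aaronson,ACHKN} describes a state by a short list of corrections to the maximally mixed state. For $V$ qubits and accuracy $\tau$, general observables call for $O(V/\tau^2)$ corrections \cite{ACHKN}. Our observation is that a whole gapped family needs only $V$, where $V$ is polylogarithmic in $1/\tau$. This gives a finite model class whose size is independent of $N$, unlike a net over all couplings \cite{HPS}.

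The study is theoretical and reports no simulations. The model is not a transformer, and its training is an exhaustive search that is not meant to be practical as it stands.

\textit{Task Description.} --- The $N$ qubits occupy a known lattice with an integer-valued distance, in which a ball $B(j,a)$ of radius $a\ge1$ has $O(a^D)$ sites. The Hamiltonian is
\begin{equation}
H(\vg)=\sum_{j=1}^N h_j(g_j),\qquad g_j\in[-1,1]^m .
\end{equation}
Each $h_j$ acts on $B(j,r_0)$, is continuously differentiable, and obeys $\|h_j\|\le1$ and $\|h_j(g_j)-h_j(g_j')\|\le\|g_j-g_j'\|_\infty$. The learner does not know the $h_j$. We call this the \textit{smooth} case. In the \textit{affine} case, each $h_j$ is also promised to be an affine function of $g_j$.

The parameters are drawn from an arbitrary unknown distribution $\mu$ on a set $G$ with two properties:
\begin{enumerate}
\item[(i)] $G$ is star-shaped. It contains a point $\vg^\circ$, which need not be known, and the segment from $\vg^\circ$ to each $\vg\in G$.
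\item[(ii)] For $\vg\in G$, the ground state $\psi(\vg)$ of $H(\vg)$ is unique and has gap at least $\gamma$, where $0<\gamma\le1$ is known.
\end{enumerate}
References~\cite{Lewis,Wanner} take $G$ to be the whole cube. Global parameters, as in Ref.~\cite{Yao}, correspond to a set $G$ on which all $g_j$ coincide. Symmetry-broken phases and phase transitions are treated below.

Throughout, $D,m,r_0\ge1$ are fixed and $0<\eps,\delta\le1/2$. The positive constants $c,C$ may change from line to line. They, and the polynomials denoted by $\poly$, depend only on $D,m,r_0$ and the growth constant of the lattice.

\textit{Classical Shadow Representation.} --- One shot consists of drawing $\vg\sim\mu$, preparing $\psi(\vg)$ once, and measuring each qubit $i$ in a uniformly random basis $P_i\in\{X,Y,Z\}$, with outcome $b_i=\pm1$. The training set contains $T$ independent shots.

Fix a set $R$ of $r$ qubits, not necessarily adjacent, and restrict $\vP$ and $\vb$ to $R$. The outcomes follow
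\begin{equation}
p(\vb|\vP,\vg)=\|A_{\vP,\vb}\psi(\vg)\|^2,\quad
A_{\vP,\vb}=\prod_{i\in R}\frac{\id+b_iP_i}{2}.
\end{equation}
We measure the error of a model $p_\theta$ by the squared Hellinger distance
\begin{equation}
\Hel_R^2(\theta)=1-\E_{\vg,\vP}\sum_\vb\sqrt{p(\vb|\vP,\vg)\,p_\theta(\vb|\vP,\vg)} .
\end{equation}
The same data serve every choice of $R$.

\textit{Modeling Strategy.} --- The first step turns an expectation value at the end of a gapped path into an approximate \textit{eigenvalue} at its start. Write $R^\ell$ for the set of sites within distance $\ell$ of $R$.

\begin{lemma}\label{lem:sharp}
For $0<\zeta\le1/4$ there is a length $\ell\le\poly(1/\gamma,\ln(r/\zeta))$ with the following property. Let $H(s)=\sum_jh_j(s)$, $s\in[0,1]$, be continuous and piecewise $C^1$, with $h_j$ acting on $B(j,r_0)$ and $\|h_j\|,\|\partial_sh_j\|=O(1)$. Let $A$ be Hermitian on $R$ with $\|A\|\le1$. An explicit formula, involving only $A$ and the terms with $j\in R^\ell$, defines a Hermitian operator $M$ on $R^\ell$. If every $H(s)$ has a unique ground state $\psi_s$ with gap at least $\gamma$, then
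\begin{equation}
\big\|\big(M-\langle\psi_1|A|\psi_1\rangle\big)\psi_0\big\|\le\zeta .
\end{equation}
\end{lemma}

Appendix~\ref{app:sharp} proves this with standard quasi-adiabatic methods, keeping track of $\gamma$. Every prediction now refers to the single state $\psi_0$. This state is unknown, and its marginal on $R^\ell$ has exponentially many entries. Nearby terms need not determine it, since a distant boundary field can select it.

The second step shows that a short description suffices nonetheless. Let $\{M_x\}$ be Hermitian operators on a common set of at most $V$ qubits, labeled by \textit{queries} $x$. Fix $0<\tau<1$. For $v\in(\tau/2)\mathbb{Z}\cap[0,2]$, let $\Pi_{x,v}$ be the spectral projector of $M_x$ onto $[v-\tau/2,v+\tau/2]$. A \textit{sieve} is a list $(x_1,v_1),\dots,(x_k,v_k)$ for which
\begin{equation}
S=\Pi_{x_k,v_k}\cdots\Pi_{x_1,v_1}
\end{equation}
is nonzero. It defines the state $\sigma=SS^\dagger/\Tr SS^\dagger$. Its prediction $u(x)$ is the smallest median of the outcome of measuring $M_x$ in $\sigma$, clipped to $[0,1]$.

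\begin{lemma}\label{lem:sieve}
Let $\psi_0$ be a unit vector of the whole system and let $\zeta\le\tau/[16(V+1)]$. Call a pair $(x,f)$ valid if $f\in[0,1]$ and $\|(M_x-f)\psi_0\|\le\zeta$. Some sieve of length at most $V$ satisfies $|u(x)-f|\le\tau$ for all valid pairs.
\end{lemma}

\begin{proof}
We combine postselection \cite{Aaronson} with the halving rule \cite{Littlestone}. Start with $S=\id$. While some valid pair has $|u(x)-f|>\tau$, append $(x,v)$ with $|v-f|\le\tau/4$.

The window of $\Pi_{x,v}$ lies within $3\tau/4$ of $f$, so it lies strictly on one side of the median. Hence $\Tr(\Pi_{x,v}\sigma)\le1/2$, and after $k$ steps $\Tr SS^\dagger\le2^{V-k}$.

The window also contains $[f-\tau/4,f+\tau/4]$, so $\|(\id-\Pi_{x,v})\psi_0\|\le4\zeta/\tau$. Telescoping gives $\|S\psi_0-\psi_0\|\le4k\zeta/\tau\le1/4$ for $k\le V+1$. Therefore $S\ne0$ and
\begin{equation}
\tfrac{9}{16}\le\|S\psi_0\|^2\le\|S\|^2\le\Tr SS^\dagger\le2^{V-k}.
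\end{equation}
This fails at $k=V+1$, so the process stops within $V$ steps.
\end{proof}

\textit{Example Hamiltonians.} --- A useful example is the periodic Ising chain with one parameter per site,
\begin{equation}\label{eq:ising}
H=-\sum_j\big[(1-g_j)Z_jZ_{j+1}+g_jX_j\big],\quad g_j\in[0,1].
\end{equation}
It satisfies our normalization in the variables $2g_j-1$. For equal $g_j$ it is the first model of Ref.~\cite{Yao}.

Its ordered phase has two nearly degenerate states, so we allow the following variant of (ii). Suppose that a known finite group of on-site symmetries commutes with every $h_j$. It is then enough for $\psi(\vg)$ to be the unique lowest state, with gap $\gamma$, \textit{within the invariant subspace}. To see this, average $A_{\vP,\vb}$ and the candidate terms introduced below over the group. Averaging preserves supports, norm bounds, approximation errors and Born probabilities. All operators then preserve the subspace, and the proofs of Lemma~\ref{lem:sharp} and Proposition~\ref{prop:cover} use only the spectrum inside it.

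For Eq.~\eqref{eq:ising}, consider the convex sets
\begin{equation}
G_\pm(\beta)=\{\vg:\pm(g_j-\tfrac12)\ge\beta\text{ for all }j\}.
\end{equation}
In the sector $\prod_jX_j=1$, the free-fermion energies \cite{LSM} are twice the singular values of a matrix with diagonal $g_j$ and cyclic off-diagonal $\pm(1-g_j)$. By the triangle inequality these singular values are at least $2\beta$. The fermion vacuum belongs to this sector at $g_j\equiv0$ and $g_j\equiv1$, and hence throughout $G_\pm(\beta)$ by continuity. Excitations come in pairs, so the gap is at least $8\beta$. The cluster-Ising model of Ref.~\cite{Yao} is likewise affine, and is covered on any star-shaped region where its symmetric sector is gapped.

\textit{Model Architecture.} --- We first list candidates for each unknown term, such that one of them is uniformly within $\kappa$ of $h_j$. In the affine case, round the $O(1)$ Pauli coefficients to multiples of $c\kappa$. In the smooth case, tabulate the term on a grid of spacing $c\kappa$, round the entries in the same way, and interpolate multilinearly. Only tables whose neighboring entries differ by $O(1)$ rounding units are needed \cite{KT}. All candidates then have bounded norm and Lipschitz constant, and the logarithm of their number is
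\begin{equation}
\Gamma_0(\kappa)=\begin{cases}O(\ln(1/\kappa))&\text{(affine)},\\ O(\kappa^{-m})&\text{(smooth)}.\end{cases}
\end{equation}

Now set
\begin{equation}\label{eq:scales}
\tau=\frac{2^{-r}\eps}{100},\qquad
\zeta=\Big(\frac{\gamma\tau}{r}\Big)^{C},\qquad
\kappa=\frac{\gamma\sqrt\tau}{8V}.
\end{equation}
Here $\ell$ is the length in Lemma~\ref{lem:sharp} for gap $\gamma/2$, and $V=O(r\ell^D)$ is an integer bound on the size of $\Omega=R^\ell$. Thus $V\le\poly(r,1/\gamma,\ln(1/\tau))$. Since $V$ grows only polylogarithmically in $1/\zeta$, a large enough constant $C$ ensures $\zeta\le\tau/[16(V+1)]$.

Let $\hat\vg$ denote the parameters in $\Omega$, rounded to a grid of spacing $\kappa$. A model $\theta$ has three parts:
\begin{enumerate}
\item a candidate $\tilde h_j$ for each $j\in\Omega$;
\item a grid point $\hat\vg^\circ$;
\item a sieve of length at most $V$, with queries $x=(\hat\vg,\vP,\vb)$.
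\end{enumerate}
The operator $M_x$ is given by the formula of Lemma~\ref{lem:sharp}, applied to $A_{\vP,\vb}$ and the terms
\begin{equation}\label{eq:path}
\tilde h_j\big((1-s)\hat g^\circ_j+s\hat g_j\big),\qquad j\in\Omega .
\end{equation}
This formula is defined whether or not the candidates are correct. The model generates outcomes according to
\begin{equation}\label{eq:model}
p_\theta(\vb|\vP,\vg)=\frac{u(\hat\vg,\vP,\vb)+2\tau}{\mathcal N},
\end{equation}
where $\mathcal N$ normalizes the sum over $\vb$.

There are at most $(C/\kappa)^{mV}$ grid points, so each entry of a sieve has at most $(C/\kappa)^{mV}6^rC/\tau$ values. The logarithm of the number of models is therefore at most
\begin{equation}\label{eq:Gamma}
\Gamma=V\Gamma_0(\kappa)+CV^2\ln(1/\kappa).
\end{equation}
This equals $\poly(r,1/\gamma,\ln(1/\eps))$ in the affine case. In the smooth case it carries an additional factor $(2^r/\eps)^{m/2}$.

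\begin{proposition}\label{prop:cover}
Some model $\theta_*$ satisfies, for every $\vg\in G$ and every $\vP$,
\begin{equation}\label{eq:chi}
\sum_\vb\frac{p(\vb|\vP,\vg)^2}{p_{\theta_*}(\vb|\vP,\vg)}\le1+0.21\,\eps .
\end{equation}
\end{proposition}

\begin{proof}
Choose each $\tilde h_j$ within $\kappa$ of $h_j$, and let $\hat\vg^\circ$ be the rounding of $\vg^\circ$. For $\vg\in G$, put $\vg(s)=(1-s)\vg^\circ+s\vg$. Let $\tilde H(s)$ be $H(\vg(s))$ with its terms $j\in\Omega$ replaced by Eq.~\eqref{eq:path}. Each replacement costs at most $2\kappa$, so
\begin{equation}\label{eq:pert}
\|\tilde H(s)-H(\vg(s))\|\le2V\kappa=\gamma\sqrt\tau/4 .
\end{equation}
Hence $\tilde H(s)$ has a unique ground state with gap at least $\gamma/2$.

The ground state $\psi_0$ of $\tilde H(0)$ does not depend on $\vg$. Let $\tilde\psi$ be the ground state of $\tilde H(1)$, and let $\tilde p=\|A_{\vP,\vb}\tilde\psi\|^2$. By Lemma~\ref{lem:sharp}, $(x,\tilde p)$ is a valid pair for every $\vg\in G$, $\vP$ and $\vb$. Lemma~\ref{lem:sieve} supplies one sieve with $|u(x)-\tilde p|\le\tau$ for all of them. This completes the choice of $\theta_*$.

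Next we compare $\tilde p$ with $p$. Let $\Delta=\tilde H(1)-H(\vg)$, and let $\tilde E$ be the energy of $\tilde\psi$, so that $(H(\vg)-\tilde E)\tilde\psi=-\Delta\tilde\psi$. On the orthogonal complement of $\psi(\vg)$ we have $H(\vg)-\tilde E\ge\gamma-\|\Delta\|\ge\gamma/2$. The component of $\tilde\psi$ in that complement thus has norm at most $\sqrt\tau/2$. With a suitable phase, $\|\psi(\vg)-\tilde\psi\|\le\sqrt\tau$, and so $|\sqrt p-\sqrt{\tilde p}|\le\sqrt\tau$.

The weights $y=u+2\tau$ lie in $[\tilde p+\tau,\tilde p+3\tau]$. By the Cauchy--Schwarz inequality,
\begin{equation}
(p-y)^2\le\big(2\sqrt{\tau\tilde p}+4\tau\big)^2\le20\tau(\tilde p+\tau)\le20\tau y .
\end{equation}
Also $\mathcal N=\sum_\vb y\le1+3\cdot2^r\tau\le1.03$. Therefore
\begin{align}
\mathcal N\sum_\vb\frac{p^2}{y}&=\mathcal N(2-\mathcal N)+\mathcal N\sum_\vb\frac{(p-y)^2}{y}\nonumber\\
&\le1+1.03\cdot20\cdot2^r\tau ,
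\end{align}
which implies Eq.~\eqref{eq:chi}.
\end{proof}

\textit{Training and Prediction.} --- We use the same loss as ShadowGPT and minimize it exactly:
\begin{equation}
\hat\theta=\operatorname*{arg\,min}_\theta\Big[-\sum_{t=1}^T\ln p_\theta(\vb_t|\vP_t,\vg_t)\Big].
\end{equation}
The operators $M_x$ are never measured. They exist only as classical matrices of dimension at most $2^V$. Evaluating or sampling one model takes time $2^{\poly(r,1/\gamma,\ln(1/\eps))}$. In the affine case, training for one set $R$ takes $T$ times a bound of the same form.

For a Pauli string $Q$ with support $q\subseteq R$, the prediction is the shadow estimator \cite{HKP} averaged over generated data,
\begin{equation}\label{eq:est}
\hat Q(\vg)=\E_{\vP,\;\vb\sim p_{\hat\theta}}\xi_Q,\qquad
\xi_Q=\prod_{i\in q}3b_i\,\delta_{P_i,Q_i}.
\end{equation}
The average uses no further quantum data. It also gives the reconstructed matrix $\hat\rho_R=2^{-r}\sum_Q\hat Q(\vg)\,Q$ and the R\'enyi entropy $\hat S^{(2)}_R=-\ln\Tr\hat\rho_R^2$.

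\textit{Model Performance.} --- Our main result bounds the error of the trained model.

\begin{theorem}\label{thm:main}
Let $T\ge6[\Gamma+\ln(2/\delta)]/\eps$, with $\Gamma$ from Eq.~\eqref{eq:Gamma}. For any fixed probability weights $w_R$ on sets of $r$ qubits, the trained models satisfy
\begin{equation}
\sum_Rw_R\,\Hel_R^2(\hat\theta_R)\le\eps
\end{equation}
with probability at least $1-\delta$. If $\delta$ is replaced by $\delta/N^r$ in the bound on $T$, then $\Hel^2_R(\hat\theta_R)\le\eps$ for all $R$ simultaneously with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
We follow the usual likelihood-ratio argument \cite{WongShen}. Fix $R$ and $\theta$, and take expectations over one shot. The Cauchy--Schwarz and Jensen inequalities and Eq.~\eqref{eq:chi} give
\begin{align}
\E\Big(\frac{p_\theta}{p_{\theta_*}}\Big)^{1/4}
&\le\Big(\E\sqrt{\frac{p_\theta}{p}}\Big)^{1/2}\Big(\E\frac{p}{p_{\theta_*}}\Big)^{1/4}\nonumber\\
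&\le\big(1-\Hel_R^2(\theta)\big)^{1/2}(1+\eps/4)^{1/4}.
\end{align}
By Markov's inequality, $\theta$ has likelihood at least that of $\theta_*$ with probability at most $\exp[-T\Hel_R^2(\theta)/2+T\eps/16]$. A union bound over $\theta$ shows that
\begin{equation}
z_R=\tfrac T2\big[\Hel_R^2(\hat\theta_R)-\eps/8\big]-\Gamma
\end{equation}
obeys $\Pr[z_R>z]\le e^{-z}$ for $z\ge0$. Thus $\E e^{z_R/2}\le2$. By convexity the same holds for $\bar z=\sum_Rw_Rz_R$, so $\bar z\le2\ln(2/\delta)$ with probability at least $1-\delta$. The weighted error is then at most $\eps/8+2\eps/3<\eps$. The last claim is a union bound over $R$.
\end{proof}

In the affine case this is Eq.~\eqref{eq:headline}. The bound is polynomial in $r$ although there are $2^r$ outcomes. For $r=N$ it covers the full distribution modeled by ShadowGPT, at exponential computational cost. Physical predictions inherit the guarantee.

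\begin{corollary}\label{cor:props}
Take $T$ as in Theorem~\ref{thm:main}. Fix $O=\sum_Q\alpha_Q(\vg)Q$, where each $Q$ has weight at most $r$, $|\alpha_Q(\vg)|\le w_Q$ and $\sum_Qw_Q=1$. Put $\hat O=\sum_Q\alpha_Q\hat Q$, and fix a set $R$. Each of the following holds with probability at least $1-\delta$:
\begin{align}
\E_\vg|\hat O-\langle O\rangle_\vg|^2&\le8\cdot3^r\eps,\\
\E_\vg|\hat S^{(2)}_R-S^{(2)}_R|^2&\le32\cdot10^r\eps .
\end{align}
\end{corollary}

\begin{proof}
Under both $p$ and $p_{\hat\theta}$, the mean of $\xi_Q^2$ is $3^{|q|}$. Factor $p-p_{\hat\theta}$ as $(\sqrt p+\sqrt{p_{\hat\theta}})(\sqrt p-\sqrt{p_{\hat\theta}})$, apply Cauchy--Schwarz at fixed $\vg$, and average. This gives
\begin{equation}\label{eq:pauli}
\E_\vg|\hat Q-\langle Q\rangle_\vg|^2\le8\cdot3^{|q|}\Hel_R^2 .
\end{equation}
Assign each $Q$ to a set $R$ containing its support. Convexity and Theorem~\ref{thm:main} give the first claim.

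Summing Eq.~\eqref{eq:pauli} over $Q$ yields $\E_\vg\|\hat\rho_R-\rho_R\|_F^2\le8\cdot5^r\Hel_R^2$ in the Frobenius norm. Both matrices have unit trace, so both have Frobenius norm at least $2^{-r/2}$. Hence $|\hat S_R^{(2)}-S_R^{(2)}|\le2^{1+r/2}\|\hat\rho_R-\rho_R\|_F$, which gives the second claim.
\end{proof}

This covers every type of quantity studied in Ref.~\cite{Yao}: the energy density once the terms are specified, correlations at any separation, short strings, and R\'enyi entropies.

Phase boundaries need not be known. Suppose $G_1,\dots,G_k$ each satisfy (i) and (ii), and that $\mu$ gives weight at most $\beta=4^{-r}\eps^2/2500$ to the remaining points, where the state is arbitrary. Suppose also that some classifier in a known finite set $\mathcal C$ assigns each point of $\bigcup_iG_i$ to a set containing it. Use models made of one classifier and $k$ models of the form \eqref{eq:model}. Since $p_\theta\ge2^{-r}\tau$ everywhere, the remaining points add at most $\beta2^r/\tau=0.04\eps$ to $\E(p/p_{\theta_*})$. The proof of Theorem~\ref{thm:main} only uses $\E(p/p_{\theta_*})\le1+\eps/4$, so the theorem holds with $\Gamma$ replaced by $k\Gamma+\ln|\mathcal C|$.

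For the homogeneous Ising chain with $g$ uniform on $[0,1]$, take the sets $G_\pm(\beta/2)$ and $O(1/\beta)$ threshold classifiers. Then $\poly(2^r/\eps)\ln(2/\delta)$ shots suffice for the error averaged over the whole phase diagram, at every $N$.

The rates in Theorem~\ref{thm:main} cannot be improved in $\eps$, apart from logarithms.

\begin{theorem}\label{thm:lower}
Let $\gamma=1$, $\delta<1/32$ and $\eps\le c$. A learner receives $T$ samples $\vg_t\sim\mu$ with one copy of each $\psi(\vg_t)$, and may measure the copies jointly. Suppose that for every admissible family, with probability at least $1-\delta$, it predicts $\langle X_j\rangle_\vg$ with mean squared error at most $\eps$ at each of $n\ge1$ given sites. Then
\begin{equation}
T\ge\begin{cases}\ln[n/(8\delta)]/(3\eps)&\text{(affine)},\\ c\,\eps^{-1-m/2}&\text{(smooth)}.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Take $\mu$ uniform on the cube and $h_j=-[Z_j+\phi_j(g_j)X_j]/2$ with $|\phi_j|\le1$. The gap is at least $1$, and $\langle X_j\rangle=\phi_j/(1+\phi_j^2)^{1/2}$. The single-qubit states for $\pm\phi$ have overlap $(1+\phi^2)^{-1/2}$. Any test between two equally likely states of root fidelity $F$ errs with probability at least $(1-\sqrt{1-F^2})/2\ge F^2/4$ \cite{Watrous}.

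In the affine case, let $\phi_j=\pm\sqrt{3\eps}$ with independent uniform signs. A successful prediction reveals all $n$ signs. Each sign alone can be guessed with probability at most $1-e^{-3\eps T}/4$. The optimal guessing probability of an ensemble $\{\pi_s,\rho_s\}$ is $\min\{\Tr B:B\ge\pi_s\rho_s\ \forall s\}$ \cite{Watrous}. Tensoring feasible operators shows that it is submultiplicative over independent ensembles. Hence $e^{-2\delta}\le1-\delta\le\exp(-ne^{-3\eps T}/4)$, which is the first bound.

In the smooth case we use Assouad's method \cite{Tsybakov} at one site. Divide $[-1,1]^m$ into $k^m$ cubes. Place in each a rescaled copy of a fixed smooth bump, with height $a=c/k$ and an independent uniform sign. Flipping one sign leaves root fidelity at least $1-a^2k^{-m}/2$ per sample, including the classical record. If $T\le k^m/a^2$, the total is $F\ge1/2$, so every decoder gets each sign wrong with probability at least $1/16$. With probability at least $1/32$, a fraction at least $1/32$ of the signs is then wrong.

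Decode each sign by choosing the alternative closer to the prediction in $L^2$ on its cube. A wrong sign contributes at least $ca^2k^{-m}$ to the mean squared error. The total is at least $c/k^2$, which exceeds $\eps$ for a suitable $k=\Theta(\eps^{-1/2})$. Success therefore requires $T>k^m/a^2\ge c\,\eps^{-1-m/2}$.
\end{proof}

By Eq.~\eqref{eq:pauli}, the same lower bounds hold for the generative task, up to constants.

In the smooth case, the search behind Theorem~\ref{thm:main} takes time exponential in a power of $1/\eps$. One can instead keep a quasi-polynomial running time at the price of a larger polynomial number of samples. This works even with the weaker data of Ref.~\cite{Lewis}, namely approximate values of a single unknown observable.

\begin{theorem}\label{thm:labels}
Consider the smooth case. Let $O=\sum_Q\alpha_QQ$ have unknown constant coefficients with $\sum_Q|\alpha_Q|=O(1)$, where $Q$ ranges over $O(N)$ known Pauli strings of bounded weight. Given
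\begin{equation}
T=\eps^{-8m-2}\big[\poly\big(1/\gamma,\ln(1/\eps)\big)+C\ln(N/\delta)\big]
\end{equation}
pairs $(\vg_t,y_t)$ with independent $\vg_t\sim\mu$ and $|y_t-\langle O\rangle_{\vg_t}|\le\eps$, one can predict $\langle O\rangle_\vg$ with mean squared error $O(\eps)$, with probability at least $1-\delta$. The running time is $NT\,2^{\poly(1/\gamma,\ln(1/\eps))}$.
\end{theorem}

The proof is in Appendix~\ref{app:labels}. Every sum of geometrically local terms with $\|O\|\le1$ has $\sum_Q|\alpha_Q|=O(1)$, by Theorem~2 of Ref.~\cite{Lewis}. Theorem~\ref{thm:labels} therefore replaces the quasi-polynomial sample bound in Theorem~1 of that work by a polynomial one. The power of $\ln(1/\eps)$ in the exponent of our running time is larger.

\textit{Conclusion.} --- A generative model trained by maximum likelihood on single-shot classical shadows can learn an affine gapped family at the shot-noise rate, up to logarithms, however many qubits and parameters the family has. For general smooth terms the optimal rate is $\eps^{-1-m/2}$. In both cases the number of shots is polynomial in the inverse gap, which answers the sample-complexity part of the question in Ref.~\cite{Lewis}.

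Our guarantees are averages over the training distribution. The running time remains exponential in a power of $1/\gamma$, and we have not optimized the polynomial degrees. Whether a transformer trained by gradient descent can reach the same rates remains open.

\appendix

\section{Proof of Lemma~\ref{lem:sharp}}\label{app:sharp}

\textit{Known tools.} --- We use two published facts. The first is the Lieb--Robinson bound \cite{LR}. Let a possibly time-dependent generator have one term on each ball $B(j,a)$, of norm at most $J$. If $A$ acts on a set $\Lambda$ and $A'$ acts at distance at least $d$ from $\Lambda$, evolution for a time $t$ obeys
\begin{equation}\label{eq:LR}
\|[A(t),A']\|\le2\|A\|\|A'\|\,|\Lambda|\,e^{CJa^D|t|-d/(2a)} .
\end{equation}
This is the usual sum over chains of overlapping terms. There are at most $|\Lambda|(Ca^D)^n$ chains of length $n$, each has weight $(2J|t|)^n/n!$, and only those with $n\ge d/(2a)$ reach $A'$.

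The second is Lemma~2.3 of Ref.~\cite{BMNS}. It gives an explicit even function $w\ge0$ with $\int w=1$, whose Fourier transform vanishes for $|\omega|\ge\gamma$, and whose decay implies $w(t)\le C\gamma e^{-\sqrt{\gamma|t|}}$. Put $W(t)=\operatorname{sgn}(t)\int_{|t|}^\infty w$. Then $|W(t)|\le Ce^{-\sqrt{\gamma|t|}/2}$, and integration by parts gives $\int W(t)e^{i\omega t}dt=i/\omega$ for $|\omega|\ge\gamma$.

\textit{An exact eigenvalue equation.} --- Define
\begin{align}
\bar A&=\int w(t)\,e^{itH(1)}Ae^{-itH(1)}\,dt,\\
K_j(s)&=\int W(t)\,e^{itH(s)}\,\partial_sh_j\,e^{-itH(s)}\,dt .
\end{align}
In the energy basis, $\bar A\psi_1=f\psi_1$ with $f=\langle\psi_1|A|\psi_1\rangle$. For $K=\sum_jK_j$ and an excited state $|n\rangle$,
\begin{equation}
\langle n|iK|\psi_s\rangle=\frac{\langle n|\partial_sH|\psi_s\rangle}{E_0-E_n}=\langle n|\partial_s\psi_s\rangle .
\end{equation}
The solution of $\partial_sU=iKU$ with $U(0)=\id$ therefore maps $\psi_0$ to $\psi_s$ up to a phase. Hence
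\begin{equation}\label{eq:exact}
U(1)^\dagger\bar A\,U(1)\,\psi_0=f\psi_0 .
\end{equation}

\textit{Truncating the filters.} --- Let $H_a$ keep only the terms within distance $a$ of the support $\Lambda$ of an operator $A$. By Duhamel's formula, the evolutions of $A$ under $H$ and $H_a$ differ by at most the time integral of $\sum_j\|[h_j,e^{it'H_a}Ae^{-it'H_a}]\|$, summed over the dropped terms. Equation~\eqref{eq:LR} bounds this by $C\|A\||\Lambda|^2e^{C|t|-ca}$.

For $a\ge r_0$, define $\bar A^{(a)}$ using only the terms in $R^a$, and $K_j^{(a)}$ using only those in $B(j,a)$. These operators act on $R^{2a}$ and $B(j,2a)$, and $\|K_j^{(a)}\|\le C/\gamma$. Split the time integrals at a small constant multiple of $a$. Use the preceding bound for short times, and the decay of $w$ and $W$ for long times. This gives
\begin{align}
\|\bar A-\bar A^{(a)}\|&\le Cr^2e^{-c\sqrt{\gamma a}},\label{eq:truncA}\\
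\|K_j-K_j^{(a)}\|&\le C\gamma^{-1}e^{-c\sqrt{\gamma a}}.\label{eq:truncK}
\end{align}

\textit{Truncating the flow.} --- For $L\ge8a$, let $K'=\sum_{j\in R^L}K_j^{(a)}$ generate $U'(s)$, and define
\begin{equation}
M=U'(1)^\dagger\bar A^{(a)}U'(1).
\end{equation}
This operator acts on $R^\ell$ with $\ell=L+2a$, and uses only terms from that set.

Put $M(s)=U'(s)MU'(s)^\dagger$. It is the backward evolution of $\bar A^{(a)}$ under $K'$ for a time at most $1$, and $\|M(s)\|\le1$. Differentiating $U(s)^\dagger M(s)U(s)$ gives
\begin{equation}\label{eq:duhamel}
\|U(1)^\dagger\bar A^{(a)}U(1)-M\|\le\sup_s\|[K-K',M(s)]\| .
\end{equation}
By Eq.~\eqref{eq:truncK}, the sites $j\in R^L$ contribute at most $CrL^D\gamma^{-1}e^{-c\sqrt{\gamma a}}$ to the right side.

For a site at distance $d>L$ from $R$, approximate $K_j$ by $K_j^{(d/8)}$, whose support is at distance at least $d/2$ from $R^{2a}$. Apply Eq.~\eqref{eq:truncK} to the difference, and Eq.~\eqref{eq:LR} to the evolution under $K'$. For a constant $C_1\ge1$,
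\begin{equation}
\|[K_j,M(s)]\|\le\frac C\gamma\Big[e^{-c\sqrt{\gamma d}}+ra^De^{C_1a^D/\gamma-d/(8a)}\Big].
\end{equation}
Choose $L=16C_1a^{D+1}/\gamma$, so that the last exponent is at most $-d/(16a)$. There are at most $Crd^D$ sites at distance $d$. Summing over $d>L$ and adding Eq.~\eqref{eq:truncA}, we obtain
\begin{equation}
\|U(1)^\dagger\bar A\,U(1)-M\|\le(Cra/\gamma)^Ce^{-c\sqrt{\gamma a}} .
\end{equation}
This is at most $\zeta/2$ for $a=C\gamma^{-1}\ln^2[r/(\gamma\zeta)]$ with $C$ large enough. Together with Eq.~\eqref{eq:exact}, it proves the lemma with $\ell=O\big(\gamma^{-D-2}\ln^{2D+2}[r/(\gamma\zeta)]\big)$. \hfill$\square$

\textit{Finite precision.} --- The unused margin $\zeta/2$ absorbs numerical error. For our piecewise polynomial candidates, quadrature computes $M$ to accuracy $\zeta/4$ in time $\poly(2^V,1/\gamma,1/\zeta,1/\kappa)$. Replace the result by a Hermitian matrix within $\zeta/4$ that has an explicit rational eigendecomposition. Lemma~\ref{lem:sieve} applies to these matrices, and their projectors and medians can be computed exactly.

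\section{Proof of Theorem~\ref{thm:labels}}\label{app:labels}

Fix a string $Q$ with support $R$, and let $f(\vg)=\langle A\rangle_\vg$ with $A=(\id+Q)/2$. We construct $2^{\poly(1/\gamma,\ln(1/\eps))}$ known features with values in $[-1,1]$. Some combination of them, with coefficient $\ell_1$ norm at most $2\eps^{-2m}$, will lie within $4\eps$ of $f$ on $G$. The idea is to guess the terms only coarsely and treat the remainder perturbatively.

\textit{Scales.} --- Put $n_0=\lceil2\log_2(1/\eps)\rceil$, $\eta=\eps^{C}$ and $\tau=\eta^{n_0+1}$. Choose $\zeta$, $\Omega$ and $V$ from this $\tau$ as in Eq.~\eqref{eq:scales}. Let $\kappa$ now be a power of $1/2$ of order $c(\gamma/V)^2$. Then both $V$ and $\Gamma_0(\kappa)$ are $\poly(1/\gamma,\ln(1/\eps))$.

Partition $[-1,1]^m$ into nested cubes of side $\lambda_k=2^{-k}\kappa$, for $k\ge0$. Let $g_j^{(k)}$ be the center of the level-$k$ cube containing $g_j$, and take $\hat g_j=g_j^{(0)}$. Define $\tilde H(s)$ as in Proposition~\ref{prop:cover}. The inequality in Eq.~\eqref{eq:pert} still holds, so its gap is at least $\gamma/2$.

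\textit{Perturbation series.} --- For Hermitian $\Delta$ with $\|\Delta\|<\gamma/8$, write the ground-state expectation of $A$ in $\tilde H(1)+\Delta$ as $\sum_{n\ge0}\Phi_n[\Delta,\dots,\Delta]$, with $\Phi_n$ symmetric and multilinear. We have
\begin{equation}\label{eq:Phi}
|\Phi_n[\Delta_1,\dots,\Delta_n]|\le(8/\gamma)^n\prod_i\|\Delta_i\| .
\end{equation}
To see this, expand the resolvent on the circle of radius $\gamma/4$ around the ground energy. The order-$n$ term has $n+1$ resolvents, each of norm at most $4/\gamma$. The part in which none of them carries the ground-state projector integrates to zero. Sorting the rest by the first such projector gives $n+1$ terms of rank at most one. The integral thus has trace norm at most $(n+1)(4/\gamma)^n\prod_i\|\Delta_i\|$, which implies Eq.~\eqref{eq:Phi}.

Now take $\Delta=H(\vg)-\tilde H(1)=\sum_{j\in\Omega}\sum_{k\ge0}\Delta_{jk}$, where
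\begin{align}
\Delta_{j0}&=h_j(g_j^{(0)})-\tilde h_j(g_j^{(0)}),\nonumber\\
\Delta_{jk}&=h_j(g_j^{(k)})-h_j(g_j^{(k-1)})\qquad(k\ge1).
\end{align}
Each $\Delta_{jk}$ is constant on level-$k$ cubes. It is a sum of $O(1)$ Pauli strings with coefficients at most $\lambda_k$ in magnitude. Hence $f$ is an absolutely convergent combination of the functions
\begin{equation}\label{eq:feature}
(\gamma/8)^n\,\Phi_n[Q_1,\dots,Q_n]\prod_{i=1}^n\mathbf 1[g_{j_i}\in I_i],
\end{equation}
where $I_i$ is a cube of level $k_i$. These functions are bounded by $1$. Their coefficients do not depend on $\vg$ and are at most $\prod_i(8\lambda_{k_i}/\gamma)$ in magnitude.

As in sparse-grid approximation, keep the terms with $\prod_i\lambda_{k_i}\ge\eps^2$. These have $n\le n_0$. At a given $\vg$, only one cube is active for each $(j,k)$, so the dropped terms sum to at most
\begin{equation}
\eps\sum_{n\ge0}\Big(\frac{CV}{\gamma}\sum_k\sqrt{\lambda_k}\Big)^n\le2\eps
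\end{equation}
by the choice of $\kappa$. Level $k$ has $(2/\lambda_k)^m$ cubes, so the kept coefficients have $\ell_1$ norm at most
\begin{equation}
\eps^{-2m}\sum_{n\ge0}\Big(\frac{CV}{\gamma}\sum_k\lambda_k\Big)^n\le2\eps^{-2m}.
\end{equation}

\textit{Computable features.} --- For signs $\bm\nu\in\{\pm1\}^n$, let $f_{\bm\nu}$ be the ground-state expectation of $A$ in $\tilde H(1)+(\gamma\eta/8)\sum_i\nu_iQ_i$. Averaging against $\prod_i\nu_i$ removes all orders below $n$. Bounding the orders above $n$ by Eq.~\eqref{eq:Phi} gives
\begin{equation}\label{eq:diff}
\bigg|\frac{\E_{\bm\nu}f_{\bm\nu}\prod_i\nu_i}{n!\,\eta^n}-\Big(\frac\gamma8\Big)^n\Phi_n[Q_1,\dots,Q_n]\bigg|\le2ne^n\eta .
\end{equation}

Let a query consist of $\hat\vg$ and a tuple $(j_i,Q_i,\nu_i)_{i\le n}$ with $n\le n_0$. Its path follows $\tilde H(s)$ and then switches on the above perturbation linearly. All these paths start at $\tilde H(0)$ and have gap at least $\gamma/2$. By Lemmas~\ref{lem:sharp} and~\ref{lem:sieve}, one sieve of length at most $V$ predicts every $f_{\bm\nu}$ within $\tau$, for all $\vg\in G$.

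Substitute these predictions into the average in Eq.~\eqref{eq:diff}, and clip to $[-1,1]$. This approximates each kept function \eqref{eq:feature} within $(2n_0e^{n_0}+1)\eta\le\eps^{2m+1}$, once the exponent in $\eta$ is large enough. The total error in $f$ is at most $4\eps$.

The learner includes these features for every choice of candidate terms, $\hat\vg^\circ$, sieve and kept tuple. The count leading to Eq.~\eqref{eq:Gamma}, with $(CV)^{n_0}$ perturbations per grid point, shows that there are $2^{\poly(1/\gamma,\ln(1/\eps))}$ of them.

\textit{Regression.} --- As in Ref.~\cite{Lewis}, we finish with $\ell_1$-constrained least squares. Pool the features for all strings $Q$ and add a constant, giving $n_f=N2^{\poly(1/\gamma,\ln(1/\eps))}$ features. Some coefficient vector of $\ell_1$ norm at most $B=O(\eps^{-2m})$ approximates $\langle O\rangle_\vg$ within $O(\eps)$ on $G$.

Minimize the empirical squared error over this $\ell_1$ ball to accuracy $\eps$. The Frank--Wolfe method does so in $O(B^2/\eps)$ iterations, each of cost $O(n_fT)$. The result has empirical squared error $O(\eps)$ against the labels, and hence also against the true values.

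For features and targets bounded by a constant, the Rademacher bound for $\ell_1$ balls \cite{Mohri} states the following. With probability at least $1-\delta$, the expected squared error exceeds the empirical one by at most $O\big(B^2\sqrt{\ln(n_f/\delta)/T}\big)$, uniformly over the ball. This is $O(\eps)$ for the stated $T$. \hfill$\square$

\end{document}
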